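\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
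\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\setlist{nosep}

\title[Degree of non-abelian Chern--Simons equations]
{Degree counting for non-abelian self-dual Chern--Simons equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda systems arise from the non-relativistic self-dual Chern--Simons
equations when the unknown Hermitian metric is diagonal. We compute the
Leray--Schauder degree of the equations without this reduction, for every
compact simple gauge group, on a compact Riemann surface with boundary and
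with arbitrary Dirichlet data. The Higgs field is any holomorphic one-form
whose discriminant has simple zeros, none of them on the boundary. The
solutions of mass $\rho\notin4\pi\N$ form a compact set. For $SU(n)$ their
degree is the sum of the coefficients of $x^k$, $4\pi k<\rho$, in
$\prod_{j\ge1}(1-x^j)^b$, where $b$ is the number of zeros. On a disk with
$b\ge1$ there are infinitely many solutions for every small coupling
constant.

The proof uses a Pohozaev identity with an operator-valued multiplier. A
local circle symmetry then shows that cutting the surface along an arc does
not change the degree. Each zero contributes Euler's pentagonal series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a relatively compact open set with smooth boundary in a
connected noncompact Riemann surface. Let $G$ be a compact, simply connected,
simple Lie group, realized as a subgroup of some $SU(n)$. Its
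complexification is $G_\C\subset SL_n(\C)$, with Lie algebra $\fg$. We write
$X^\dagger$ for the conjugate transpose and put
\[
 \fp=\{X\in\fg:X^\dagger=X\},\qquad \cP=\exp\fp .
\]
Let $(X,Y)$ be the multiple of $\tr XY$ for which the long roots have squared
length two. For $H\in\cP$ and $X\in\fg$, set
\[
 X^*=H^{-1}X^\dagger H,\qquad |X|_H^2=(X,X^*).
\]
For $G=SU(n)$, the set $\cP$ consists of the positive Hermitian matrices of
determinant one, and $(X,Y)=\tr XY$.

Fix a holomorphic $\fg$-valued one-form $\Phi$ near $\overline\Omega$, called
the Higgs field, and a smooth map $H_0:\partial\Omega\to\cP$. In a local
coordinate $z$ we identify $\Phi$ with its coefficient, and we write
$\partial=\partial_z$, $\db=\partial_{\bar z}$ and $\Delta=4\partial\db$. The
subject of this paper is the conformally invariant problem
\begin{equation}\label{eq:cs}
 \left\{
 \begin{aligned}
 &\db\bigl(H^{-1}\partial H\bigr)+\lambda[\Phi,\Phi^*]=0&&\text{in }\Omega,\\
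 &H=H_0&&\text{on }\partial\Omega,
 \end{aligned}
 \right.
\end{equation}
for $H:\overline\Omega\to\cP$, with coupling constant $\lambda>0$. The
\emph{charge} of $H$ is
\[
 Q=\frac\lambda\pi\int_\Omega|\Phi|_H^2\,dA .
\]
In the mean field form of the problem one prescribes the mass $\rho=4\pi Q$,
so that
\begin{equation}\label{eq:mf}
 \lambda=\frac{\rho}{4\int_\Omega|\Phi|_H^2\,dA}.
\end{equation}

Equation \eqref{eq:cs} is the self-dual Chern--Simons system of Dunne, Jackiw,
Pi and Trugenberger \cite{DJPT} in a holomorphic gauge. It is also the
gauge-theoretic form of the equation for harmonic maps into $G$
\cite{Hitchin90,Dunne}. Toda systems are its diagonal reductions. Indeed, let
$\ft\subset\fg$ be the Cartan subalgebra of a maximal torus of $G$. For each
root $\alpha$ fix an $\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,f_\alpha$
with $f_\alpha=e_\alpha^\dagger$. Suppose that
$\Phi=\sum_i\varphi_ie_{\alpha_i}$ is a combination of simple root vectors and
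that $\log H$ takes values in $\ft$. Then the functions $u_i=\alpha_i(\log H)$
satisfy
\[
 -\Delta u_i=4\lambda\sum_jK_{ij}|\varphi_j|^2e^{u_j},\qquad
 K_{ij}=\alpha_i(h_{\alpha_j}),
\]
and the zeros of the $\varphi_j$ are the singular sources. For general $\Phi$
and $H_0$ no such reduction is available.

To define the degree, choose a smooth map $\gamma:\overline\Omega\to G_\C$
with $\gamma^\dagger\gamma=H_0$ on $\partial\Omega$, and write
\[
 H=\gamma^\dagger e^s\gamma,\qquad
 s\in\cX(\Omega):=\{s\in C^1(\overline\Omega,\fp):s=0\text{ on }\partial\Omega\}.
\]
The product of $H$ with the left side of \eqref{eq:cs} is
\[
 \tfrac14\Delta H-\db H\,H^{-1}\partial H+\lambda H[\Phi,\Phi^*],
\]
a tangent vector to $\cP$ at $H$. We apply to it the inverse of the
differential of $s\mapsto\gamma^\dagger e^s\gamma$. This puts the equation in
the form $\Delta s=\cN_\lambda(s)$, where $\cN_\lambda(s)$ is a smooth
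function of $\lambda$, $z$, $s$ and $\nabla s$. Let $\Delta_\Omega^{-1}$ be
the inverse of the Dirichlet Laplacian. The map
\[
 \cT_\lambda:\cX(\Omega)\to\cX(\Omega),\qquad
 \cT_\lambda(s)=\Delta_\Omega^{-1}\cN_\lambda(s),
\]
is compact on bounded sets, and its fixed points are the smooth solutions of
\eqref{eq:cs}. If the fixed points of such a map $\cT$ in the closure of an
open set $\cU$ form a bounded subset of $\cU$, we write
\[
 \ind(\cT,\cU)=\deg_{\mathrm{LS}}(I-\cT,\cU\cap B_R,0),\qquad R\text{ large}.
\]
Let $\lambda(s)$ be given by \eqref{eq:mf}. When the solutions of
\eqref{eq:cs}--\eqref{eq:mf} are bounded, the degree of the mean field problem
is
\[
 d(\rho):=\ind\bigl(s\mapsto\cT_{\lambda(s)}(s),\ \cX(\Omega)\bigr).
\]

For the scalar mean field equation, the blow-up analysis of Brezis and Merle
\cite{BM} and Li and Shafrir \cite{LS} led Y.~Y.~Li \cite{Li} to the problem
of computing the degree. Chen and Lin solved it in \cite{CL03}, and with
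singular sources in \cite{CL15}. For Toda systems of rank two, Lin, Wei, Yang
and Zhang \cite{LWYZ} proved a priori estimates, and Lee, Lin, Wei and Yang
\cite{LLWY} expressed the first jump of the degree through a shadow system.
Lee, Li, Wei, Yang and Zhang recently found the degree of the $SU(3)$ Toda
system on a closed surface, first in the regular case \cite{LLWYZa} and then
with arbitrary singular sources \cite{LLWYZb}. Hu, Wang and Zhang \cite{HWZ}
obtained related formulas on surfaces with boundary. All these results concern
scalar unknowns coupled through exponentials.

Much less is known about the matrix equation. For $\lambda<0$ it is Hitchin's
self-duality equation \cite{Hitchin87}, whose Dirichlet problem has exactly
one solution by the work of Donaldson \cite{Donaldson}. That theory rests on
convexity, which is lost when $\lambda>0$. On the whole plane, Dunne
\cite{Dunne} described the $SU(n)$ solutions of finite charge by means of
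Uhlenbeck's unitons \cite{Uhlenbeck}. Their charges are integers by a theorem
of Valli \cite{Valli}. We know of no earlier degree formula for \eqref{eq:cs}
outside its diagonal reductions.

\subsection{Main results}
The \emph{discriminant} $\cD$ is the invariant polynomial on $\fg$ whose
restriction to $\ft$ is the product of all the roots. For $SU(n)$ it is, up to
sign, the discriminant of the characteristic polynomial. Our only assumption
on $\Phi$ is the usual genericity condition for Hitchin systems:
\begin{equation}\label{eq:generic}
 \text{the zeros of $\cD(\Phi)$ in $\overline\Omega$ are simple and do not lie
 on $\partial\Omega$.}
\end{equation}
We call these zeros the \emph{branch points} and denote their set by $S$. At
$p\in S$ exactly one pair of roots $\pm\alpha$ vanishes on the semisimple part
of $\Phi(p)$, once this is conjugated into $\ft$ (Lemma~\ref{lem:model}). Put
\[
 r_p=\frac2{(\alpha,\alpha)}=(e_\alpha,f_\alpha)\in\{1,2,3\}.
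\]
Thus $r_p=1$ for $SU(n)$ and for every simply laced group. Define integers
$c_k$ by
\begin{equation}\label{eq:series}
 \mathscr J(x)=\prod_{p\in S}\prod_{j=1}^\infty\bigl(1-x^{r_pj}\bigr)
 =\sum_{k\ge0}c_kx^k .
\end{equation}

\begin{theorem}[Degree formula]\label{thm:main}
Assume \eqref{eq:generic}, and let $\rho\in(0,\infty)\setminus4\pi\N$. For
every smooth boundary value $H_0$, the solutions of
\eqref{eq:cs}--\eqref{eq:mf} form a compact subset of
$C^\infty(\overline\Omega,\cP)$, and
\begin{equation}\label{eq:degree}
 d(\rho)=\sum_{0\le k<\rho/(4\pi)}c_k .
\end{equation}
\end{theorem}

The individual coefficients count solutions at a fixed coupling constant. Put
\[
 \cU_k=\{s\in\cX(\Omega):|Q-k|<\tfrac12\},\qquad k\in\Z_{\ge0}.
\]

\begin{theorem}[Fixed coupling constant]\label{thm:fixed}
Assume \eqref{eq:generic}.
\begin{itemize}
\item[\textup{(i)}] For each $k\ge0$ there is $\lambda_k>0$ such that
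$\ind(\cT_\lambda,\cU_k)=c_k$ for $0<\lambda\le\lambda_k$.
\item[\textup{(ii)}] There is $\ell_0>0$, depending only on $G$, with the
following property. If $\overline\Omega$ is homeomorphic to a closed disk and
\begin{equation}\label{eq:short}
 \sqrt\lambda\int_{\partial\Omega}|\Phi|_{H_0}\,|dz|\le\ell_0,
\end{equation}
then $\ind(\cT_\lambda,\cU_k)=c_k$ for all $k\ge0$.
\end{itemize}
\end{theorem}

\begin{corollary}[Existence and multiplicity]\label{cor:existence}
Assume \eqref{eq:generic}, and let $H_0$ be arbitrary.
\begin{itemize}
\item[\textup{(i)}] For infinitely many $k$, problem
\eqref{eq:cs}--\eqref{eq:mf} is solvable for all
$\rho\in(4\pi k,4\pi(k+1))$. This holds for every $k$ if $S=\varnothing$, or
if $G$ is simply laced and $|S|=3$.
\item[\textup{(ii)}] If $S\ne\varnothing$, the number of solutions of
\eqref{eq:cs} tends to infinity as $\lambda\to0$.
\item[\textup{(iii)}] If $S\ne\varnothing$, $\overline\Omega$ is a disk and
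\eqref{eq:short} holds, then \eqref{eq:cs} has infinitely many solutions, with
unbounded charges.
\end{itemize}
\end{corollary}

\begin{remark}
In the scalar and Toda formulas the Euler characteristic of the surface
appears as an exponent. It is absent from \eqref{eq:series}, and so is the
rank of $G$. In particular, solutions of arbitrarily large mass exist on a
round disk, where the Liouville equation has none.

Theorem~\ref{thm:main} does not contain the formulas of \cite{LLWYZa,LLWYZb}.
Toda Higgs fields are nilpotent, so they violate \eqref{eq:generic}. We also
do not treat closed surfaces, where holomorphic subbundles give a further
source of noncompactness.
\end{remark}

The proof does not construct or classify bubbling solutions.
Section~\ref{sec:proof} deduces the theorems from three propositions. These
are proved in Sections~\ref{sec:compact}, \ref{sec:cut} and~\ref{sec:branch}.
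Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:existence}
and examples.

\section{Proof of the degree formula}\label{sec:proof}

\subsection{Local models and notation}
Let $M$ be a neighborhood of $\overline\Omega$ on which $\Phi$ is holomorphic
and $\cD(\Phi)$ vanishes only at $S$. From now on $\Omega$ may vary among the
\emph{admissible domains}. These are the smooth open sets $\Omega\Subset M$,
not necessarily connected, with $\partial\Omega\cap S=\varnothing$. The maps
$\gamma$ are taken to be smooth on $M$.

If $v$ is a holomorphic map from an open set to $G_\C$, the gauge
transformation
\[
 (H,\Phi)\longmapsto(v^\dagger Hv,\ v^{-1}\Phi v)
\]
preserves the equation and $|\Phi|_H$. On a set where $\gamma=v^{-1}$, the
transformed metric is $e^s$. There the definition of $\cN_\lambda$ gives
\begin{equation}\label{eq:quadratic}
 |\cN_\lambda(s)|\le C\bigl(|\nabla s|^2+\lambda|v^{-1}\Phi v|^2\bigr)
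 \qquad\text{if }|s|\le1 .
\end{equation}
On such a set $\cN_\lambda$ commutes with conjugation by any element of $G$
that centralizes $v^{-1}\Phi v$. It vanishes if $s$ and $v^{-1}\Phi v$ both
take values in $\ft$.

\begin{lemma}[Local models]\label{lem:model}
Let $\Phi$ be a holomorphic $\fg$-valued one-form near $p$.
\begin{itemize}
\item[\textup{(i)}] If $\cD(\Phi(p))\ne0$, then near $p$ a gauge
transformation takes $\Phi$ to $a(z)\,dz$, where $a(z)\in\ft$ and no root
vanishes on $a(z)$.
\item[\textup{(ii)}] If $\cD(\Phi)$ has a simple zero at $p$, there are a root
$\alpha$, a coordinate centered at $p$ and a gauge transformation taking
$\Phi$ to
\[
 \bigl(a(z)+\psi(z)\bigr)\,dz,\qquad a(z)\in\ker\alpha\subset\ft,\qquad
 \psi(z)=e_\alpha+zf_\alpha .
\]
The only roots vanishing on $a(0)$ are $\pm\alpha$.
\end{itemize}
In both cases $\Phi(p)$ is a regular element of $\fg$.
\end{lemma}

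This standard fact is proved in Appendix~\ref{sec:appendix}. The next two
results are proved in Section~\ref{sec:compact}.

\begin{lemma}[The charge of a disk]\label{lem:charge}
Let $H$ be a smooth solution of the equation in \eqref{eq:cs} on a smooth
closed topological disk $\overline D$. Let $Q$ be its charge on $D$, and put
$\ell=\sqrt\lambda\int_{\partial D}|\Phi|_H|dz|$. Then
$\dist(Q,\Z)\le C_G\ell^2$, where $C_G$ depends only on $G$.
\end{lemma}

\begin{proposition}[Compactness and quantization]\label{prop:compact}
Let $(\Omega_\tau,\gamma_\tau)$, $0\le\tau\le1$, be a smooth family of
admissible domains and maps. Consider the solutions of \eqref{eq:cs} for these
data with $Q\le K$.
\begin{itemize}
\item[\textup{(i)}] For each $\lambda_*>0$, those with $\lambda\ge\lambda_*$
have bounded $\lambda$, and $s$ is bounded in every $C^m$ norm.
\item[\textup{(ii)}] As $\lambda\to0$, $\dist(Q,\Z)\to0$ uniformly.
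\end{itemize}
\end{proposition}

For an admissible domain we may therefore define
\[
 c_k(\Omega)=\ind(\cT_\lambda,\cU_k)\quad\text{for small }\lambda,\qquad
 \mathscr J_\Omega(x)=\sum_{k\ge0}c_k(\Omega)x^k .
\]
By homotopy invariance, $c_k(\Omega)$ does not depend on the small value of
$\lambda$. It is also constant along any family as in
Proposition~\ref{prop:compact}, as one sees by pulling the maps back to a
fixed domain. The group $G_\C$ is connected and simply connected, and $M$ has
the homotopy type of a graph. Hence any two maps $\gamma$ are smoothly
homotopic. Thus $\mathscr J_\Omega$ is independent of $\gamma$ and $H_0$, and
is invariant under isotopies through admissible domains.

Suppose that $\Omega_1$ and $\Omega_2$ have disjoint closures. On their union
$\cT_\lambda$ is a product map and the charges add. For small $\lambda$, both
partial charges of a solution in $\cU_k$ are within $1/4$ of an integer. The
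additivity and product properties of the degree give
\begin{equation}\label{eq:product}
 \mathscr J_{\Omega_1\cup\Omega_2}=\mathscr J_{\Omega_1}\mathscr J_{\Omega_2}.
\end{equation}

\begin{proposition}[Cutting along an arc]\label{prop:cut}
Let $\Gamma\subset\overline\Omega\setminus S$ be a smooth embedded arc which
meets $\partial\Omega$ transversally and exactly at its two endpoints. Obtain
$\Omega_\Gamma$ from $\Omega$ by removing a thin band about $\Gamma$ and
rounding the corners. Then $\mathscr J_{\Omega_\Gamma}=\mathscr J_\Omega$.
\end{proposition}

\begin{proposition}[The local factors]\label{prop:disk}
Let the admissible domain $\Omega$ be a disk.
\begin{itemize}
\item[\textup{(i)}] If $\Omega\cap S=\varnothing$, then $\mathscr J_\Omega=1$.
\item[\textup{(ii)}] If $\Omega\cap S=\{p\}$, then
$\mathscr J_\Omega(x)=\sum_{j\in\Z}(-1)^jx^{r_pj(3j-1)/2}$.
\end{itemize}
\end{proposition}

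\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Finitely many cuts divide $\Omega$ into disks, each containing at most one
branch point. Euler's pentagonal number theorem states that
\[
 \sum_{j\in\Z}(-1)^jx^{j(3j-1)/2}=\prod_{j\ge1}(1-x^j).
\]
Hence Propositions~\ref{prop:cut} and~\ref{prop:disk} and \eqref{eq:product}
give $\mathscr J_\Omega=\mathscr J$. This is (i).

For (ii), choose $\ell_0$ with $C_G\ell_0^2\le1/4$. Condition \eqref{eq:short}
persists when $\lambda$ decreases. By Lemma~\ref{lem:charge}, no solution lies
on $\partial\cU_k$ during this deformation, for any $k$.
Proposition~\ref{prop:compact}(i) bounds the solutions in $\cU_k$ on each
compact interval of couplings. The index therefore equals its value in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textit{Step 1. Compactness.}
Put $q=\rho/(4\pi)$. By Proposition~\ref{prop:compact}(ii) we can choose
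$\lambda_*>0$ such that all solutions with $\lambda\le\lambda_*$ and
$Q\le q+1$ satisfy
\begin{equation}\label{eq:gap}
 \dist(Q,\Z)<\min\{\tfrac14,\dist(q,\Z)\}.
\end{equation}
A solution of \eqref{eq:cs}--\eqref{eq:mf} has $Q=q$, and hence
$\lambda>\lambda_*$. Compactness follows from
Proposition~\ref{prop:compact}(i).

\smallskip\noindent\textit{Step 2. Truncation of the coupling constant.}
For $\Lambda\ge\lambda_*$ consider the map
$s\mapsto\cT_{\min\{\Lambda,\lambda(s)\}}(s)$. A fixed point solves
\eqref{eq:cs} with $Q\le q$. Either its coupling constant equals $\Lambda$, or
$Q=q$. In both cases the coupling constant is at least $\lambda_*$. The fixed
points are thus bounded uniformly in $\Lambda$, and their total index does not
depend on $\Lambda$.

Let $N$ be the number of roots. Since $\cD$ is invariant and homogeneous of
degree $N$,
\begin{equation}\label{eq:lower}
 \int_\Omega|\Phi|_H^2\,dA\ge c\int_\Omega|\cD(\Phi)|^{2/N}dA>0
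 \qquad\text{for every }H .
\end{equation}
So $\lambda(s)$ is bounded, and for large $\Lambda$ the total index is
$d(\rho)$. For $\Lambda=\lambda_*$, \eqref{eq:gap} shows that all fixed points
lie in the open set $\{\lambda(s)>\lambda_*\}$, on which the map is
$\cT_{\lambda_*}$. They are the solutions at coupling $\lambda_*$ with $Q<q$.
By \eqref{eq:gap}, these are exactly the solutions in the sets $\cU_k$ with
$k<q$. Taking $\lambda_*\le\lambda_k$ for these $k$, we obtain
\eqref{eq:degree} from Theorem~\ref{thm:fixed}(i).
\end{proof}

\section{Compactness and quantization}\label{sec:compact}

In this section we absorb $\sqrt\lambda$ into the Higgs field. We write
\[
 J=H^{-1}\partial H,\qquad \cE=|\Phi|_H^2,\qquad F=\log\frac{\tr H}{n}.
\]
The equation, together with the derivative of the definition of $\Phi^*$,
reads
\begin{equation}\label{eq:local}
 \db J=-[\Phi,\Phi^*],\qquad \partial\Phi^*=[\Phi^*,J].
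\end{equation}
Since $\det H=1$, we have $F\ge0$ and $\|H^{-1}\|\le(\tr H)^{n-1}$. In
particular
\begin{equation}\label{eq:EF}
 \cE\le Ce^{nF}|\Phi|^2 .
\end{equation}
Near $H=I$, the function $F$ is comparable to $|\log H|^2$. A
\emph{half-disk} is a set $\{z=x_1+ix_2:|z|<r,\ x_2\ge0\}$; it includes its
diameter.

\subsection{Flat connections and the charge}
By \eqref{eq:local}, the one-forms
$\Theta_\zeta=(J+\zeta\Phi)\,dz-\zeta^{-1}\Phi^*d\bar z$ satisfy
$d\Theta_\zeta+\Theta_\zeta\wedge\Theta_\zeta=0$ for all $\zeta\ne0$. This is
the usual zero-curvature formulation \cite{Pohlmeyer,Uhlenbeck,Hitchin90}. On
a disk, solve
\[
 g^{-1}dg=\Theta_{-1},\qquad g(z_0)=H(z_0)^{1/2}.
\]
Both $H$ and $g^\dagger g$ solve
$dY=\Theta_{-1}^\dagger Y+Y\Theta_{-1}$, so $g^\dagger g=H$. Put
$\phi=g\Phi g^{-1}$. Then
\begin{equation}\label{eq:unitary}
 \phi^\dagger=g\Phi^*g^{-1},\qquad (\phi,\phi^\dagger)=\cE,\qquad
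 \db g=\phi^\dagger g,\qquad \db\phi=[\phi^\dagger,\phi].
\end{equation}
The gauge transformation $g$ takes $\Theta_{e^{i\theta}}$ to the flat
connection
\[
 A=(1+e^{i\theta})\phi\,dz-(1+e^{-i\theta})\phi^\dagger d\bar z ,
\]
which has values in the Lie algebra of $G$. Let $U(\cdot,\theta)$ be the
$G$-valued solution of $U^{-1}dU=A$ with $U(z_0,\theta)=I$. The map
$u=U(\cdot,0)$ satisfies $u^{-1}\partial u=2\phi$. It is harmonic, since
$\db\phi$ is Hermitian and hence
$\db(u^{-1}\partial u)+\partial(u^{-1}\db u)=0$.

The following proof is the Wess--Zumino argument for the integrality of the
energy of harmonic spheres, with the boundary terms retained.

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
We may assume that $\ell$ is small. Take $z_0\in\partial D$ and put
$B=U^{-1}\partial_\theta U$. Let $d$ denote the differential on $D$, and write
$A=A_1dx_1+A_2dx_2$. We have $\partial_\theta A=dB+[A,B]$ and
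$dA=-[A_1,A_2]\,dx_1\wedge dx_2$. These relations give
\[
 (A\wedge\partial_\theta A)=(B,[A_1,A_2])\,dx_1\wedge dx_2-d(A,B).
\]
Direct substitution shows that the left side is
$4(1+\cos\theta)\cE\,dx_1\wedge dx_2$.

Let $\varpi$ be the bi-invariant three-form on $G$ with
$\varpi(X,Y,Z)=(X,[Y,Z])/(8\pi^2)$. With our normalization of the bilinear
form, $\varpi$ has integer periods \cite[Section~4.4]{PS}. Integrating the
preceding identity over $D\times S^1$ gives
\[
 \int_{D\times S^1}U^*\varpi
 =Q+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_{\partial D}(A,B)\,d\theta .
\]
Since $d(UBU^{-1})=U(\partial_\theta A)U^{-1}$, we have $|U-I|+|B|\le C\ell$
on $\partial D\times S^1$. The last term is therefore $O(\ell^2)$. Cone off
the restriction of $U$ to $\partial D\times S^1$ along the short geodesics to
$I$. The integral of $\varpi$ over the cone is $O(\ell^3)$. Together with $U$,
the cone forms a three-cycle in $G$, over which $\varpi$ integrates to an
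integer.
\end{proof}

\subsection{Local estimates and a Pohozaev identity}

\begin{lemma}\label{lem:basic}
Let $H$ solve \eqref{eq:local} on a disk or a half-disk.
\begin{itemize}
\item[\textup{(i)}] We have $-\Delta F\le C_0\cE$, where $C_0$ depends only on
$G\subset SU(n)$.
\item[\textup{(ii)}] Suppose that $F$ is bounded. Suppose also that $\Phi$ and
the values of $H$ on the diameter, if there is one, are bounded in every $C^m$
norm. Then $H$ is bounded in every $C^m$ norm on compact subsets.
\item[\textup{(iii)}] Suppose that $\Phi=0$, that $F$ is bounded, and that
$H=I$ on the diameter. Then $|\nabla H|^2\le C\sup F$ on compact subsets.
\end{itemize}
\end{lemma}

\begin{proof}
We have
$\frac14\Delta\tr H=\tr(\db H\,H^{-1}\partial H)-\tr(H[\Phi,\Phi^*])$. The last
term is at most $C\cE\tr H$ in absolute value. The Cauchy--Schwarz inequality
gives $|\partial\tr H|^2\le\tr H\cdot\tr(\db H\,H^{-1}\partial H)$. This
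proves (i).

For (ii), let $\widehat H$ be a smooth $\cP$-valued extension of the values on
the diameter. On a disk take $\widehat H=I$. Since
$\det(\widehat H^{-1}H)=1$, the function $\tr(\widehat H^{-1}H)-n$ vanishes on
the diameter together with its gradient. Moreover,
\begin{equation}\label{eq:bochner}
 \Delta\bigl(\tr(\widehat H^{-1}H)-n\bigr)\ge c|\nabla H|^2-C .
\end{equation}
Multiplying by a cut-off function and integrating by parts twice bounds $J$ in
$L^2_{\rm loc}$.

The matrix $W=\widehat HJ$ satisfies $|\db W|\le C(1+|J|)$. On the diameter,
$W+W^\dagger=\partial_{x_1}\widehat H$. Thus, in a basis of Hermitian
matrices, each coefficient of $W$ has prescribed real part there. The local
$L^p$ estimates for $\db$ with this boundary condition bound $J$ first in
$W^{1,2}_{\rm loc}$, and then in $W^{1,p}_{\rm loc}$ for all $p<\infty$. Since
$\partial H=HJ$, Schauder estimates give (ii).

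In (iii) we take $\widehat H=I$. The constant $C$ in \eqref{eq:bochner} is
then absent, so $\|J\|_{L^2_{\rm loc}}^2\le C\sup F$. Now $J$ is holomorphic,
and it is skew-Hermitian on the diameter. Reflection and the mean value
property give the estimate.
\end{proof}

The classical Pohozaev identity uses a vector field, that is, a scalar
multiplier. In higher rank it produces the term $(\partial\Phi,\Phi^*)$, which
is not controlled by $\cE$. We avoid this term by using a different vector
field on each root space. The resulting identity is a version of the local
conservation laws of the principal chiral model \cite{Cherednik}. Conservation
laws were used as obstructions to the bubbling of harmonic maps by Yin
\cite{Yin} and by Qian and Yin \cite{QY}.

\begin{lemma}[Pohozaev identity]\label{lem:pohozaev}
Let $\xi$ and $\chi$ be holomorphic $\fg$-valued functions, and let $\omega$
be a holomorphic function. Let $L$ be a holomorphic family of endomorphisms of
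$\fg$ which are symmetric for $(\cdot,\cdot)$. Suppose that
\begin{equation}\label{eq:multiplier}
 L[\Phi,X]=[\xi,X]\quad(X\in\fg),\qquad
 \partial\xi=\omega\Phi+[\Phi,\chi].
\end{equation}
Then every solution of \eqref{eq:local} satisfies
\begin{equation}\label{eq:pohozaev}
 \omega\cE=\partial(\xi,\Phi^*)+\db\bigl(\tfrac12(J,LJ)-(\chi,J)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:local} and the invariance of the form,
\[
 \partial(\xi,\Phi^*)=(\partial\xi,\Phi^*)+([\xi,\Phi^*],J),\qquad
 \tfrac12\db(J,LJ)=-(J,[\xi,\Phi^*]).
\]
Also $\db(\chi,J)=-(\chi,[\Phi,\Phi^*])=([\Phi,\chi],\Phi^*)$. Add the first
two identities and subtract the third.
\end{proof}

Such multipliers exist for both models of Lemma~\ref{lem:model}. In model (i),
for any $\omega$, take
\begin{equation}\label{eq:mult-regular}
 \xi=\int\omega\Phi\,dz,\qquad \chi=0,\qquad
 L=\frac{\alpha(\xi)}{\alpha(\Phi)}\ \text{on the root space of }\alpha .
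\end{equation}
On $\ft$ we may let $L$ be any holomorphic scalar.

In model (ii), put $\fl=\ft\oplus\C e_\alpha\oplus\C f_\alpha$. Near $0$ the
operator $\ad\Phi$ is invertible on $\fl^\perp$. Take $\omega=1$ and
\begin{equation}\label{eq:mult-branch}
 \xi=\int_0^za\,dz+\tfrac23z\psi,\qquad \chi=\tfrac16h_\alpha,\qquad
 L=\begin{cases}\frac23z&\text{on }\fl,\\
 (\ad\Phi)^{-1}\ad\xi&\text{on }\fl^\perp.\end{cases}
\end{equation}
The operator $L$ is symmetric because $\ad\Phi$ and $\ad\xi$ are skew and
commute. Also
$\partial\xi-\Phi=\frac13(zf_\alpha-e_\alpha)=[\Phi,\chi]$, so
\eqref{eq:multiplier} holds.

If $\Phi$ is multiplied by a constant, we multiply $\xi$ by the same constant
and keep $L$ and $\chi$.

\subsection{Exclusion of blow-up}

\begin{proposition}\label{prop:local}
Let $D$ be a disk or a half-disk. Let $H_j$ solve \eqref{eq:local} on $D$ with
Higgs field $\Phi_j=\kappa_j\Psi_j$, where $0<\kappa_j\to\kappa\ge0$ and
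$\Psi_j\to\Psi$ in $C^\infty_{\rm loc}(D)$. Suppose that the values of $H_j$
on the diameter converge in $C^\infty_{\rm loc}$, and that
$\int_D(F_j+\cE_j)\,dA$ is bounded. There is $\varepsilon_0>0$, depending only
on $G\subset SU(n)$, such that the following hold along a subsequence.
\begin{itemize}
\item[\textup{(i)}] The measures $\cE_j\,dA$ converge weakly to a measure
$\mu$. The maps $H_j$ converge in $C^\infty_{\rm loc}$ outside the finite set
$\cB=\{p\in D:\mu(\{p\})\ge\varepsilon_0\}$.
\item[\textup{(ii)}] The set $\cB$ contains no point of the diameter at which
$\cD(\Psi)\ne0$.
\item[\textup{(iii)}] If $\kappa>0$ and $\Psi_j=\Psi$, then $\cB$ contains no
interior point at which $\cD(\Psi)$ vanishes to order at most one.
\end{itemize}
\end{proposition}

\begin{proof}
\noindent\textit{Step 1. Small charge.}
We follow \cite{BM}. Let $D'\Subset D$ be a disk or half-disk with Dirichlet
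Green function $G_{D'}$, and put
\[
 P_j=C_0\int_{D'}G_{D'}(\cdot,y)\cE_j(y)\,dA_y .
\]
By Lemma~\ref{lem:basic}(i), $F_j-P_j$ is subharmonic. It is bounded on the
diameter, and its positive part is bounded in $L^1$. Hence, on a smaller
concentric disk or half-disk,
\begin{equation}\label{eq:FP}
 F_j\le P_j+C .
\end{equation}
Suppose $\mu(\overline{D'})<\varepsilon_0$. For small $\varepsilon_0$,
Jensen's inequality bounds $e^{2nP_j}$ in $L^1$. By \eqref{eq:EF}, $\cE_j$ is
then locally bounded in $L^2$. So $P_j$ and $F_j$ are bounded near the center.
Lemma~\ref{lem:basic}(ii) gives (i). We denote the limit by $H$.

\smallskip\noindent\textit{Step 2. The limit at a boundary point.}
Let the point in (ii) be $0$. Choose a half-disk $D'$ such that
$\overline{D'}\cap\cB\subset\{0\}$ and
$\mu(\overline{D'}\setminus\{0\})<\varepsilon_0$. The Green function vanishes
at the boundary point $0$, so the atom of $\mu$ does not contribute to the
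limit of \eqref{eq:FP}. We get $F\le C+C_0\int G_{D'}\cE$ near $0$. As in
Step~1, this implies that $F$ is bounded near $0$.

Now test \eqref{eq:bochner} with cut-off functions which vanish for
$|z|<\delta$ and whose Laplacians are $O(\delta^{-2})$ for $|z|<2\delta$.
Letting $\delta\to0$ gives $\nabla H\in L^2$ near $0$. In particular,
\begin{equation}\label{eq:good-radii}
 \liminf_{r\to0}\ r\int_{\{|z|=r,\ x_2>0\}}|\nabla H|^2\,|dz|=0 .
\end{equation}

\smallskip\noindent\textit{Step 3. Proof of \textup{(ii)}.}
A regular semisimple element can be conjugated into $\ft$ by a group element
which locally depends holomorphically on it. After a convergent sequence of
gauge transformations, we may thus assume that $\Psi_j$ has values in $\ft$.

Use \eqref{eq:mult-regular} with $\omega=1+iRz$, where $R>0$ is a large
constant. Take $\xi_j(0)=0$, and $L_j=z+\frac i2Rz^2$ on $\ft$. For
$|z|\le1/(2R)$ we have $\Ree\omega\ge1/2$ and
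\[
 \bigl\|L_j-(z+\tfrac i2Rz^2)\Id\bigr\|\le C|z|^2,
\]
with $C$ independent of $j$ and $R$.

On the diameter, $H_j^{\pm1}$ and $\partial_{x_1}H_j$ are bounded. There
$J_j=-\frac i2Y_j+O(1)$, where $Y_j=H_j^{-1}\partial_{x_2}H_j$. Since
$Y_j^*=Y_j$, the number $(Y_j,Y_j)=|Y_j|_{H_j}^2$ is real. For $R$ fixed and
large we obtain, on the diameter,
\[
 \Imm(J_j,L_jJ_j)\le-\bigl(\tfrac18R-C\bigr)x_1^2|Y_j|_{H_j}^2
 +C|x_1|\bigl(1+|Y_j|_{H_j}\bigr)\le C .
\]

Integrate the real part of \eqref{eq:pohozaev} over the half-disk of radius
$r$. We use $\int\db f\,dA=\frac12\oint f\nu\,|dz|$, where $\nu$ is the outer
normal regarded as a complex number. On the diameter $\nu=-i$, so the
quadratic term contributes $\frac14\int\Imm(J_j,L_jJ_j)\,dx_1\le Cr$. On the
half-circle we pass to the limit, using that $H$ is bounded. Hence
\[
 \mu(\{0\})\le Cr+Cr\int_{\{|z|=r,\ x_2>0\}}|\nabla H|^2\,|dz| .
\]
By \eqref{eq:good-radii}, $\mu(\{0\})=0$.

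\smallskip\noindent\textit{Step 4. The limit at an interior point.}
Let the point in (iii) be $0$. Put $\Psi$ in the form of
Lemma~\ref{lem:model} on a small disk containing no other point of $\cB$, and
set $\Phi=\kappa\Psi$. We claim that $H$ extends smoothly across $0$ as a map
into $\cP$.

Construct the frames $g_j$ and the harmonic maps $u_j$ as at
\eqref{eq:unitary}, with base point $z_0\ne0$. They are single-valued and
solve linear differential equations whose coefficients converge away from
$0$. Hence they converge on the punctured disk, to limits $g$ and $u$. The
harmonic map $u$ has finite energy. It extends smoothly by the removable
singularity theorem of Sacks and Uhlenbeck \cite[Theorem~3.6]{SU}. Thus
$\phi=g\Phi g^{-1}=\frac12u^{-1}\partial u$ is smooth across $0$.

Let $\tilde g$ be a smooth $G_\C$-valued solution of
$\db\tilde g=\phi^\dagger\tilde g$ near $0$; see \cite{KM}. By
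\eqref{eq:unitary}, the map $m=\tilde g^{-1}g$ is holomorphic on the punctured
disk. The field $m\Phi m^{-1}=\tilde g^{-1}\phi\tilde g$ extends
holomorphically across $0$ and has the same invariants as $\Phi$. Both fields
are regular at $0$, by Lemma~\ref{lem:model}. By Lemma~\ref{lem:kostant} they
are holomorphically conjugate near $0$. After multiplying $\tilde g$ on the
right by a holomorphic map, we may assume that $m$ commutes with $\Psi$.

Put $\tilde H=\tilde g^\dagger\tilde g$ and
$\tilde J=\tilde H^{-1}\partial\tilde H$. These are smooth, and
\[
 H=m^\dagger\tilde Hm,\qquad J=m^{-1}\tilde Jm+m^{-1}\partial m .
\]
It remains to extend $m$ holomorphically as a map into $G_\C$.

Let $Y$ be a holomorphic $\fg$-valued function on the disk with $[Y,\Psi]=0$.
By \eqref{eq:local}, the functions $(Y,J_j)$ are holomorphic. Their limit
$(Y,J)$ therefore extends holomorphically across $0$. For $z\ne0$ the
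centralizer of $\Psi(z)$ in $G_\C$ is a maximal torus, so $m$ commutes with
$Y$. We conclude that
\begin{equation}\label{eq:current}
 (Y,m^{-1}\partial m)=(Y,J)-(Y,\tilde J)\quad\text{is holomorphic at }0 .
\end{equation}
In model (i), $m^{-1}\partial m$ takes values in $\ft$. Taking constant
$Y\in\ft$ shows that it is holomorphic at $0$, and $m$ extends.

In model (ii), write locally $m=\exp(y+c\psi)$, where $y\in\ker\alpha$ and
$c\in\C$ are holomorphic. Since $Y$ commutes with the exponent, the left side
of \eqref{eq:current} equals $(Y,\partial(y+c\psi))$. Constant
$Y\in\ker\alpha$ show that $y$ continues holomorphically to the whole disk.
For $Y=\psi$ we get
\[
 (\psi,\partial(c\psi))=(e_\alpha,f_\alpha)(2z\,\partial c+c).
\]
So $2z\,\partial c+c=\sum_{k\ge0}b_kz^k$ is holomorphic at $0$. It follows
that
\[
 c=\sum_{k\ge0}\frac{b_kz^k}{2k+1}+c_*z^{-1/2}
\]
for a constant $c_*$. Thus $m$ is the product of a holomorphic $G_\C$-valued
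map on the disk and $\exp(c_*z^{-1/2}\psi)$.

Since $m$ is single-valued, $\exp(2c_*z^{-1/2}\psi)=I$. The root homomorphism
$SL_2(\C)\to G_\C$ is injective because $G$ is simply connected. In
$\mathfrak{sl}_2$ the element $z^{-1/2}\psi$ has eigenvalues $\pm1$. Hence
$c_*\in\pi i\Z$, and $\exp(c_*z^{-1/2}\psi)$ is a constant central element of
$SL_2(\C)$. This proves the claim.

\smallskip\noindent\textit{Step 5. Proof of \textup{(iii)}.}
Integrate \eqref{eq:pohozaev} for $H_j$ over $|z|<r$, with $\omega=1$ and the
multipliers \eqref{eq:mult-regular} or \eqref{eq:mult-branch}. The boundary
integrals converge to those of $H$. These are $O(r)$ by Step~4. Hence
$\mu(\{0\})=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Take a sequence of solutions with $Q\le K$. By \eqref{eq:lower} their coupling
constants are bounded. We may assume that these converge, and that the
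parameters $\tau$ converge. Lemma~\ref{lem:basic}(i) gives, on each domain,
\begin{equation}\label{eq:global}
 F\le C+C_0\int_\Omega G_\Omega(\cdot,y)\cE(y)\,dA_y .
\end{equation}
Thus $F$ and $\cE$ are bounded in $L^1$. Cover the closure of the limiting
domain by fixed interior coordinate disks and by half-disks. For the latter we
use smoothly convergent conformal charts which straighten the boundaries.

Proposition~\ref{prop:local} gives smooth convergence away from finitely many
interior points. If $\lambda$ has a positive limit, there are no such points,
which proves (i). If $\lambda\to0$, then $\cE\to0$ uniformly outside small
disjoint disks about these points. Lemma~\ref{lem:charge} on each disk shows
that $Q$ approaches $\Z$. This proves (ii).
\end{proof}

\section{Cutting along an arc}\label{sec:cut}

We pinch $\Omega$ along $\Gamma$ to a thin neck. Solutions may concentrate at
the middle of the neck, but we show that they stay small on its two sides.
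This allows us to decouple the middle from the rest of the domain. The
decoupled middle has a circle symmetry, which makes its contribution trivial.

\subsection{The neck}
Fix an interior point of $\Gamma$. Choose a coordinate disk
$\{|z|\le1\}\subset\Omega\setminus S$ centered there, on which a gauge
transformation $v$ takes $\Phi$ to $a(z)\,dz$ as in Lemma~\ref{lem:model}(i).
Fix $\gamma$ with $\gamma=v^{-1}$ on this disk. After an isotopy, $\Gamma$
meets the disk in its vertical diameter.

Remove from $\Omega$ the two closed sectors $|\arg(\pm iz)|\le\pi/4$ of the
disk. Remove also two bands which continue them smoothly along the two halves
of $\Gamma$. Call the result $\Omega_0$. Its boundary is smooth except at
$z=0$.

An \emph{$\epsilon$-completion} is an admissible domain which agrees with
$\Omega_0$ outside $\{|z|\le\epsilon\}$. For every small $\epsilon$, both
$\Omega$ and $\Omega_\Gamma$ are isotopic through admissible domains to
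$\epsilon$-completions. In the first case we join the two remaining sectors,
and in the second we round their tips separately. Proposition~\ref{prop:cut}
therefore follows from the next statement.

\begin{proposition}\label{prop:completion}
For each $k$ there is $\epsilon>0$ such that $c_k(\Omega)$ takes the same
value for all $\epsilon$-completions $\Omega$.
\end{proposition}

In the rest of this section $\Omega$ is an $\epsilon$-completion, and
$T=\frac12\log(1/\epsilon)$. On the two remaining sectors write
\[
 z=\pm\sqrt\epsilon\,e^w,\qquad w=t+i\vartheta,\qquad
 |t|<T,\quad|\vartheta|\le\pi/4 .
\]
On these two strips we use the coordinate $w$ and the gauge $v$. Then
$H=e^s$, and $H=I$ on the horizontal sides. The Higgs field, with
$\sqrt\lambda$ absorbed, is
\begin{equation}\label{eq:strip-field}
 \sqrt\lambda\,z\,a(z)=\pm\sqrt{\lambda\epsilon}\,e^wa(\pm\sqrt\epsilon e^w).
\end{equation}
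Let $\cR_l$ be the union of the two closed rectangles $|t|\le l$.

Let $G_\infty$ be the Green function of the infinite strip
$|\vartheta|<\pi/4$. For $w$ in one of the two strips, we regard
$G_\infty(w,\cdot)$ as a function on $\Omega$ which vanishes outside that
strip.

\begin{lemma}\label{lem:green}
For small $\epsilon$ and $w\in\cR_{T/2}$, we have
$G_\Omega(w,\cdot)\le G_\infty(w,\cdot)+Ce^{-T/2}$ on $\Omega$. The constant
is absolute.
\end{lemma}

\begin{proof}
Let $m(l)$ be the supremum of $G_\Omega(w,\cdot)$ outside the rectangle
$|t'-t|<l$ of the strip containing $w$. By the maximum principle, it is
attained on the ends of this rectangle. Take $l=T/2$. Inside the rectangle,
\[
 G_\Omega(w,w')\le G_\infty(w,w')+Cm(l)e^{-l}\cosh(t'-t)\cos\vartheta' .
\]
We have $G_\infty(w,w')\le Ce^{-2|t'-t|}$ for $|t'-t|\ge1$. It follows that
$m(l)\le m(l/2)\le Ce^{-l}+Ce^{-l/2}m(l)$. Hence $m(l)\le Ce^{-l}$ for large
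$l$, and the lemma follows.
\end{proof}

\subsection{The decoupling homotopy}
Remove from each strip a neighborhood of the segment $t=0$. We take it of
fixed shape in the coordinate $w$ and contained in $\cR_{1/2}$, so that the
remaining set $\Omega'$ is smooth. Then
\[
 \Omega'=\Omega^{\rm out}\sqcup\Omega^{\rm in},\qquad
 \Omega^{\rm in}=\Omega'\cap\{|z|<\sqrt\epsilon\},
\]
and $\Omega^{\rm out}$ is the same for all $\epsilon$-completions. Fix a
cut-off function $\beta$ with $\beta=0$ on $\cR_1$ and $\beta=1$ outside
$\cR_2$. On $\cX(\Omega)$ define
\[
 \cT^\tau(s)=(1-\tau)\Delta_\Omega^{-1}\cN_\lambda(s)
 +\tau\beta\,\Delta_{\Omega'}^{-1}\cN_\lambda(s),\qquad0\le\tau\le1 .
\]
A fixed point of $\cT^\tau$ solves the original equation on
$\Omega\setminus\cR_2$. Write $\|s\|_*$ for the norm of $C^1(\cR_4)$ in the
coordinate $w$.

\begin{lemma}[No concentration on the sides of the neck]\label{lem:neck}
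Given $K$, there are $\delta,\epsilon>0$ such that the following hold for all
$\epsilon$-completions and all $0<\lambda\le1$.
\begin{itemize}
\item[\textup{(i)}] No fixed point of any $\cT^\tau$ has $Q\le K$ and
$\|s\|_*=\delta$.
\item[\textup{(ii)}] Every fixed point of $\cT^0=\cT_\lambda$ with $Q\le K$
has $\|s\|_*<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that both statements hold for all small $\epsilon$ once
$\delta\in(0,1)$ is small enough. The constants $C$ below do not depend on
$\delta$. Suppose first that (i) fails for a sequence $s_j$ with
$\epsilon_j\to0$.

\smallskip\noindent\textit{Step 1. The limit on the half-strips.}
Put
\[
 P_j=C_0\int_{\Omega_j\setminus\cR_3}G_{\Omega_j}(\cdot,y)\cE_j(y)\,dA_y .
\]
The metrics are uniformly bounded on the boundary of
$\Omega_j\setminus\cR_3$. Lemma~\ref{lem:basic}(i) in the original gauge gives
$F_j\le C+P_j$ on this set. Passing to the gauge $v$ changes $F_j$ by a
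bounded amount.

In the gauge $v$, the function $F_j-P_j$ is thus subharmonic and bounded above
on each of the four rectangles $3<|t|<T_j$. It vanishes on the horizontal
sides and is at most $C\delta^2$ at $|t|=3$. Compare it with the harmonic
function $C(\delta^2e^{-|t|}+e^{|t|-T_j})\cos\vartheta$. By
Lemma~\ref{lem:green}, we obtain, locally uniformly in $|t|\ge3$,
\begin{equation}\label{eq:strip-bound}
 F_j(w)\le C\delta^2e^{-|t|}
 +C_0\int_{\Omega_j\setminus\cR_3}G_\infty(w,\cdot)\,\cE_j\,dA+o(1).
\end{equation}

So $F_j$ is locally bounded in $L^1$. By \eqref{eq:strip-field},
Proposition~\ref{prop:local} applies with $\kappa=0$ and $\Psi=\pm e^wa(0)$.
Along a subsequence, $s_j$ converges smoothly on $|t|>3$ outside a finite set
$\cB$ of interior points. These points satisfy $|t|\ge4$. The limit $s$ solves
the equation with zero Higgs field, and the limit $\mu$ of $\cE_j\,dA$ is
supported on $\cB$. Since $G_\infty(w,\cdot)$ decays at infinity,
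\eqref{eq:strip-bound} gives
\begin{equation}\label{eq:strip-limit}
 F(w)\le C\delta^2e^{-|t|}+C_0\sum_{p\in\cB}\mu(\{p\})G_\infty(w,p).
\end{equation}
By Lemma~\ref{lem:basic}(iii), $J\to0$ as $|t|\to\infty$.

\smallskip\noindent\textit{Step 2. The set $\cB$ is empty.}
Use \eqref{eq:mult-regular} in the coordinate $w$, with $\omega=1$,
$\xi_j=\sqrt{\lambda_j}\int_0^za\,dz$ and $L_j=1$ on $\ft$. Then $\xi_j\to0$
and $L_j\to\Id$ locally uniformly. Let $\cR$ be one of the four rectangles
$7/2<|t|<l$, with $l$ large. Passing to the limit in \eqref{eq:pohozaev} gives
\[
 \mu(\cR)=\frac14\Ree\oint_{\partial\cR}(J,J)\,\nu\,|dw| .
\]
On the horizontal sides $(J,J)$ is real and $\nu=\pm i$, so they do not
contribute. The end $|t|=7/2$ contributes at most $C\delta^2$. The
contribution of the other end tends to zero as $l\to\infty$.

If $C\delta^2<\varepsilon_0$, it follows that $\cB=\varnothing$. Then
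\eqref{eq:strip-limit} and Lemma~\ref{lem:basic}(iii) give
\begin{equation}\label{eq:decay}
 |s|+|\nabla s|\le C\delta e^{-|t|/2}\qquad(|t|\ge4).
\end{equation}

\smallskip\noindent\textit{Step 3. An improved bound on $\cR_4$.}
For $l\ge6$ take a cut-off function $\beta_l$ with $\beta_l=0$ on $\cR_l$ and
$\beta_l=1$ outside $\cR_{l+1}$. Choose it with derivatives bounded
independently of $l$. The equation holds on the support of $\beta_l$, so
\[
 \cN_{\lambda_j}(s_j)=\Delta(\beta_ls_j)+Z_j,\qquad
 Z_j=(1-\beta_l)\cN_{\lambda_j}(s_j)
 -2\nabla\beta_l\cdot\nabla s_j-(\Delta\beta_l)s_j .
\]
The function $Z_j$ is supported in $\cR_{l+1}$. By \eqref{eq:quadratic},
\eqref{eq:strip-field} and \eqref{eq:decay},
\[
 \limsup_j\|Z_j\|_\infty\le C\delta^2+C\delta e^{-l/2}.
\]
The function $\beta_ls_j$ vanishes on $\partial\Omega_j$, on
$\partial\Omega_j'$ and on $\cR_l$. On $\cR_l$ the fixed point equation
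therefore becomes
\[
 s_j=(1-\tau_j)\Delta_{\Omega_j}^{-1}Z_j
 +\tau_j\beta\,\Delta_{\Omega'_j}^{-1}Z_j .
\]
We have $G_{\Omega'_j}\le G_{\Omega_j}$, and the integral of
$G_\infty(w,\cdot)$ is bounded. By Lemma~\ref{lem:green}, both potentials are
at most $(C+o(1))\|Z_j\|_\infty$ on $\cR_5$, with $C$ independent of $l$.
Local gradient estimates now give
\[
 \delta=\limsup_j\|s_j\|_*\le C\delta^2+C\delta e^{-l/2}.
\]
Letting $l\to\infty$ yields a contradiction when $C\delta<1$. This proves (i).

\smallskip\noindent\textit{Step 4. Proof of \textup{(ii)}.}
Let $s_j$ be fixed points of $\cT^0$ with $Q\le K$ and $\epsilon_j\to0$. The
equation now holds on the whole of each strip. Repeat Step~1 there, with $P_j$
defined by integration over $\Omega_j$. This gives \eqref{eq:strip-limit}
without its first term. Step~2 on the rectangles $|t|<l$ gives $\mu=0$. Hence
$F=0$ and $\|s_j\|_*\to0$.
\end{proof}

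\begin{proof}[Proof of Proposition~\ref{prop:completion}]
Take $\delta$ and $\epsilon$ from Lemma~\ref{lem:neck} with $K=k+1$, and fix
an $\epsilon$-completion $\Omega$.

\smallskip\noindent\textit{Step 1. The homotopy is admissible.}
Consider the fixed points of the maps $\cT^\tau$ with $Q\le K$ and
$\|s\|_*\le\delta$. They are bounded in $C^1(\cR_4)$. On
$\Omega\setminus\cR_3$ they solve the equation and satisfy \eqref{eq:global}.
Hence Proposition~\ref{prop:local} applies near every point of
$\overline\Omega\setminus\cR_3$, and the proof of
Proposition~\ref{prop:compact} carries over. For fixed $\lambda$ these fixed
points are bounded in $\cX(\Omega)$. For small $\lambda$ they satisfy
\begin{equation}\label{eq:eighth}
 \dist(Q,\Z)<\tfrac18 .
\end{equation}
Put $\cU=\{s\in\cU_k:\|s\|_*<\delta\}$. Excision, homotopy invariance and
Lemma~\ref{lem:neck} give, for small $\lambda$,
\[
 c_k(\Omega)=\ind(\cT^0,\cU)=\ind(\cT^1,\cU).
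\]

\smallskip\noindent\textit{Step 2. A product map.}
The map $\cT^1$ is the composition of the compact map
$\Delta_{\Omega'}^{-1}\cN_\lambda:\cX(\Omega)\to\cX(\Omega')$ with
multiplication by $\beta$. By the commutativity property of the index
(Lemma~\ref{lem:index}(ii)),
\[
 c_k(\Omega)=\ind(\cT',\cU'),\qquad
 \cT'(s)=\Delta_{\Omega'}^{-1}\cN_\lambda(\beta s),\qquad
 \cU'=\{s\in\cX(\Omega'):\beta s\in\cU\}.
\]
On $\cX(\Omega')=\cX(\Omega^{\rm out})\times\cX(\Omega^{\rm in})$, the map
$\cT'$ is a product $\cT^{\rm out}\times\cT^{\rm in}$.

\smallskip\noindent\textit{Step 3. The circle action.}
Choose a circle in the maximal torus of $G$ whose centralizer in $\fg$ is
$\ft$. Let it act by conjugation on $\cX(\Omega^{\rm in})$ and trivially on
$\cX(\Omega^{\rm out})$. The Higgs field is $\ft$-valued on $\Omega^{\rm in}$,
so $\cT'$ is equivariant and $\cU'$ is invariant.

On the fixed subspace, $s$ is $\ft$-valued on $\Omega^{\rm in}$, and hence
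$\cT^{\rm in}=0$. Lemma~\ref{lem:index}(iii) and (i) show that $c_k(\Omega)$
is the index of $\cT^{\rm out}$ on
\[
 \bigl\{s\in\cX(\Omega^{\rm out}):\|\beta s\|_*<\delta,\quad
 |Q^{\rm out}(s)+\lambda q_\Omega-k|<\tfrac12\bigr\}.
\]
Here $Q^{\rm out}(s)$ is the charge of $\beta s$ on
$\Omega\setminus\{|z|<\sqrt\epsilon\}$. The number $\lambda q_\Omega$ is the
charge of the zero function on the rest of $\Omega$.

By \eqref{eq:eighth}, for small $\lambda$ we may omit $\lambda q_\Omega$
without changing the fixed points in this set or in its closure. What remains
is the same for all $\epsilon$-completions. To compare two of them, take
$\lambda$ small enough for both.
\end{proof}

\section{The local degree at a branch point}\label{sec:branch}

On a small disk, symmetry reduces the count to the radial solutions of a
sinh-Gordon equation. These are towers of bubbles of alternating sign, of the
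kind constructed by Grossi and Pistoia \cite{GP}. We count them with a
conserved holonomy. This is the isomonodromy property of the radial equation;
compare \cite{FN}. Unitary holonomy is also used in \cite{LLWYZb}, to restrict
the local masses of Toda systems.

\begin{proof}[Proof of Proposition~\ref{prop:disk}]
After an isotopy, $\Omega=\{|z|<r_0\}$ is a coordinate disk on which a gauge
transformation $v$ gives one of the models of Lemma~\ref{lem:model}. Take
$\gamma=v^{-1}$.

In case (i), use the circle from Step~3 of the preceding proof. On its fixed
subspace $\cT_\lambda=0$, and the charge of $s=0$ tends to zero with
$\lambda$. Thus $\mathscr J_\Omega=1$ by Lemma~\ref{lem:index}(iii). We turn
to (ii), and omit the subscript $\alpha$ from $e,h,f$.

\smallskip\noindent\textit{Step 1. Reduction to $\mathfrak{sl}_2$.}
If $G$ has rank at least two, choose a circle in $G$, generated by an element
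of $\ker\alpha$, whose centralizer in $\fg$ is
$\fl=\ker\alpha\oplus\mathfrak{sl}_2$. It centralizes the Higgs field. By
Lemma~\ref{lem:index}(iii) we may restrict to $\fl$-valued $s$.

The summand $\ker\alpha$ is central in $\fl$, so $\cN_\lambda(s)$ then takes
values in $\mathfrak{sl}_2$. By Lemma~\ref{lem:index}(i) we may restrict
further to $\mathfrak{sl}_2$-valued $s$. The term $a(z)$ drops out of the
equation and adds only $O(\lambda)$ to the charge.

\smallskip\noindent\textit{Step 2. Reduction to radial functions.}
Put $k_\theta=\exp(i\theta h/2)$. The pull-back of $\psi\,dz$ under
$z\mapsto e^{2i\theta}z$ is $e^{3i\theta}k_\theta^{-1}\psi k_\theta\,dz$. A
constant phase does not affect the equation. Hence $\cT_\lambda$ commutes with
the circle action
\[
 (\theta\cdot s)(z)=k_\theta\,s(e^{2i\theta}z)\,k_\theta^{-1},
\]
and $Q$ is invariant. Taking $\theta=\pi$ shows that an invariant function has
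no component along $e$ or $f$. The invariant functions are therefore
$s=\frac12u(|z|)h$.

For these functions $\psi^*=e^uf+\bar ze^{-u}e$. By
Lemma~\ref{lem:index}(iii), $c_k(\Omega)$ is the index, in the space of radial
functions, of the solutions with $|Q-k|<1/2$ of
\begin{equation}\label{eq:radial}
 -\Delta u=8\lambda\bigl(e^u-|z|^2e^{-u}\bigr),\qquad u(r_0)=0 .
\end{equation}
Their charge is
\[
 Q=r_pQ_1+O(\lambda),\qquad
 Q_1=\frac\lambda\pi\int_\Omega\bigl(e^u+|z|^2e^{-u}\bigr)\,dA .
\]

\smallskip\noindent\textit{Step 3. Shooting from the boundary.}
Put $t=\log(|z|/r_0)$, $y=u-\log|z|$ and $\epsilon=8\lambda r_0^3$. For
$\varsigma\in\R$ solve
\begin{equation}\label{eq:ode}
 y''=-\epsilon e^{3t}(e^y-e^{-y}),\qquad y(0)=-\log r_0,\qquad
 y'(0)=\varsigma .
\end{equation}
With $V=\epsilon e^{3t}(e^y+e^{-y})$ we have
\begin{equation}\label{eq:energy}
 \bigl(\tfrac12y'^2+V\bigr)'=3V>0 .
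\end{equation}
Thus the solution exists for all $t\le0$, its derivative is bounded, and $V$
is integrable on $(-\infty,0]$. So the limit $\sigma(\varsigma)=y'(-\infty)$
exists. Integrability of $V$ forces $|\sigma|\le3$. Since $V'/V$ is bounded,
we also have $V\to0$ as $t\to-\infty$.

The solutions of \eqref{eq:radial} correspond exactly to the slopes
$\varsigma$ with $\sigma(\varsigma)=-1$. Indeed, in this case $y'+1$ decays
exponentially, so $u$ is bounded. Since $Q_1=\frac14\int_{-\infty}^0V\,dt$,
\eqref{eq:energy} gives for these solutions
\begin{equation}\label{eq:Q1}
 Q_1=\frac{\varsigma^2-1}{24}+O(\epsilon).
\end{equation}

\smallskip\noindent\textit{Step 4. The conserved holonomy.}
Regard $e,h,f$ as the standard $2\times2$ matrices, with $h=\diag(1,-1)$. On
the half-plane $w=t+i\vartheta$, $t\le0$, consider the unitary connection
\[
 \mathcal A=\tfrac i4y'h\,d\vartheta+\phi\,dw-\phi^\dagger d\bar w,\qquad
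 \phi=\sqrt{\epsilon/8}\;e^{3w/2}
 \begin{pmatrix}0&e^{y/2}\\e^{-y/2}&0\end{pmatrix}.
\]
Its curvature is
$-\frac18\{y''+\epsilon e^{3t}(e^y-e^{-y})\}h\,dw\wedge d\bar w=0$.
Translation by $2\pi/3$ in $\vartheta$ changes the sign of $\phi$, and so
replaces $\mathcal A$ by $h\mathcal Ah$.

Let $\Pi(t)$ be the parallel transport from $(t,0)$ to $(t,2\pi/3)$. By
flatness and this symmetry, the conjugacy class of $h\Pi(t)$ does not depend
on $t$. As $t\to-\infty$ we have $\phi\to0$, and therefore
$\Pi(t)\to\exp(-i\pi\sigma h/6)$. It follows that
\begin{equation}\label{eq:holonomy}
 \sin\frac{\pi\sigma(\varsigma)}6=\frac i2\tr\bigl(h\Pi(0)\bigr)
 =:\Sigma_\epsilon(\varsigma).
\end{equation}
On $t=0$ the $d\vartheta$ component of $\mathcal A$ is
$\frac i4\varsigma h$ plus a skew-Hermitian term. That term is
$O(\sqrt\epsilon)$ and does not depend on $\varsigma$. Variation of constants
gives
\[
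 \|\Sigma_\epsilon(\varsigma)-\sin(\pi\varsigma/6)\|_{C^1(\R)}
 =O(\sqrt\epsilon).
\]
Since $|\sigma|\le3$, the equation $\sigma=-1$ is equivalent to
$\Sigma_\epsilon=-1/2$. For small $\epsilon$ its solutions are therefore
\[
 \varsigma_j=(-1)^j(6j-1)+O(\sqrt\epsilon),\qquad j\in\Z,
\]
one for each $j$. By \eqref{eq:holonomy}, $\sigma$ is smooth near
$\varsigma_j$, and
\begin{equation}\label{eq:sign}
 \sgn\sigma'(\varsigma_j)=\sgn\cos(\pi j-\pi/6)=(-1)^j .
\end{equation}
By \eqref{eq:Q1}, only finitely many of these solutions have charge below a
given bound, uniformly for small $\lambda$. The charge of the $j$th solution
tends to $r_pj(3j-1)/2$ as $\lambda\to0$.

\smallskip\noindent\textit{Step 5. The local indices.}
Fix $j$. For $\varsigma=\varsigma_j$, the quantity $\frac12y'^2+V$ tends to
$1/2$ as $t\to-\infty$. Choose $t_1$ at which it is less than $2$. This
inequality persists for nearby $\varsigma$, and by \eqref{eq:energy} it holds
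for all $t\le t_1$. Hence $|y'|<2$ there, and $V\le Ce^t$ uniformly for
$\varsigma$ near $\varsigma_j$.

The derivative $\eta=\partial_\varsigma y$ solves
\[
 \eta''+V\eta=0,\qquad\eta(0)=0,\qquad\eta'(0)=1,
\]
so $|\eta|\le C(1+|t|)$ uniformly. We may thus differentiate
$\sigma=\varsigma+\epsilon\int_{-\infty}^0e^{3t}(e^y-e^{-y})\,dt$ under the
integral sign. This gives $\sigma'(\varsigma_j)=\eta'(-\infty)$.

Let $\eta_0$ be the radial solution of the linearization of \eqref{eq:radial}
which is regular at the origin and equals one there. In the variable $t$ it
solves the same equation as $\eta$. Comparing the Wronskian
$\eta_0\eta'-\eta_0'\eta$ at $0$ and at $-\infty$ gives
\[
 \eta_0|_{t=0}=\sigma'(\varsigma_j)\ne0 .
\]
So the solution is nondegenerate among radial functions. Its local index is
$(-1)^m$, where $m$ is the number of negative radial Dirichlet eigenvalues of
the linearized operator. By Sturm's theorem, $m$ is the number of zeros of
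$\eta_0$ in $t<0$. The index is therefore the sign of $\eta_0$ at $t=0$, which
is $(-1)^j$ by \eqref{eq:sign}. Summing over $j$ proves (ii).
\end{proof}

\section{Consequences and examples}\label{sec:examples}

Let $d_k$ be the value of $d(\rho)$ on $(4\pi k,4\pi(k+1))$.
Theorem~\ref{thm:main} says that
\[
 \sum_{k\ge0}d_kx^k=\frac{\mathscr J(x)}{1-x}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
If $S=\varnothing$, then $d_k=1$ for all $k$. If $S\ne\varnothing$, then for
every $m$ we have $0<\mathscr J(x)\le C_m(1-x)^m$ on $(0,1)$. So neither
$\mathscr J(x)$ nor $\mathscr J(x)/(1-x)$ is a polynomial. Infinitely many
$c_k$ and infinitely many $d_k$ are therefore nonzero.

For a simply laced group and $|S|=3$, Jacobi's identity gives
\[
 \mathscr J(x)=\sum_{j\ge0}(-1)^j(2j+1)x^{j(j+1)/2}.
\]
Hence $d_k=(-1)^j(j+1)$ for $j(j+1)/2\le k<(j+1)(j+2)/2$, and no $d_k$
vanishes.

A nonzero index gives a solution, and the sets $\cU_k$ are disjoint. The three
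assertions now follow from Theorems~\ref{thm:main} and~\ref{thm:fixed}.
\end{proof}

The simplest example is $G=SU(2)$ on a plane domain, with
\[
 \Phi=\begin{pmatrix}0&1\\q(z)&0\end{pmatrix}dz .
\]
Here $q$ is holomorphic, with $b$ simple zeros in $\Omega$ and no other zero
in $\overline\Omega$. For this field, and for any simply laced group with
$|S|=b$, the first degrees $d_k$ are as follows.
\[
\begin{array}{c|rrrrrrrr}
\toprule
 b\backslash k&0&1&2&3&4&5&6&7\\
\midrule
 0&1&1&1&1&1&1&1&1\\
 1&1&0&-1&-1&-1&0&0&1\\
 2&1&-1&-2&0&1&3&1&1\\
 3&1&-2&-2&3&3&3&-4&-4\\
 4&1&-3&-1&7&2&-2&-12&-4\\
\bottomrule
\end{array}
\]
Our results do not decide solvability in the intervals with $d_k=0$.

For $b=24$ we have $x\mathscr J(x)=\sum_{m\ge1}\tau(m)x^m$, where $\tau$ is
Ramanujan's function. At small coupling, the solutions of charge close to $k$
then have total index $\tau(k+1)$.

\appendix
\section{Auxiliary facts on Lie algebras and the index}\label{sec:appendix}

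\begin{proof}[Proof of Lemma~\ref{lem:model}]
Conjugate the semisimple part of $\Phi(p)$ into $\ft$, and let $\fl$ be its
centralizer. The operator $\ad\Phi(p)$ is invertible on $\fl^\perp$. So the
map $G_\C\times\fl\to\fg$, $(v,Y)\mapsto vYv^{-1}$, is a submersion at
$(I,\Phi(p))$. After a gauge transformation we may therefore write
$\Phi=a+\psi$, with $a$ in the center of $\fl$, $\psi$ in $[\fl,\fl]$, and
$\psi(p)$ nilpotent.

Now $\cD(\Phi)$ is the product of the nonvanishing function
$\det(\ad\Phi|_{\fl^\perp})$ and the discriminants of the components of $\psi$
in the simple factors of $[\fl,\fl]$. Each of these discriminants vanishes at
$p$. In case (i) there is no simple factor, and $\fl=\ft$.

In case (ii) there is exactly one simple factor. Its discriminant is a
weighted homogeneous polynomial in the basic invariants, and these all vanish
at $\psi(p)$. Since the zero is simple, the polynomial has a linear term. Its
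degree is therefore at most the largest degree of a basic invariant, which is
the Coxeter number. But its degree is the number of roots, which is the rank
times the Coxeter number. So the factor has rank one.

Thus $\psi$ takes values in $\mathfrak{sl}_2$, and the quadratic differential
$-\det\psi$ has a simple zero. It equals $z\,dz^2$ in a suitable coordinate.
Since $\psi(p)\ne0$, the field $\psi$ has a cyclic vector near $p$. It is
therefore holomorphically conjugate to $e_\alpha+zf_\alpha$. In both cases the
centralizer of $\Phi(p)$ has dimension $\dim\ft$.
\end{proof}

\begin{lemma}\label{lem:kostant}
Let $\Phi_1$ and $\Phi_2$ be germs of holomorphic maps into the set
$\fg_{\rm reg}$ of regular elements. If every invariant polynomial takes the
same values on them, then $\Phi_2=v\Phi_1v^{-1}$ for a holomorphic germ $v$
with values in $G_\C$.
\end{lemma}

\begin{proof}
Kostant \cite{Kostant} constructed an affine subspace
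$\mathcal S\subset\fg_{\rm reg}$ on which the basic invariants are
coordinates, and for which the conjugation map
$G_\C\times\mathcal S\to\fg_{\rm reg}$ is a surjective submersion. Each germ
lifts through this map. The two lifts have the same component in $\mathcal S$.
\end{proof}

We use three known properties of the index. For (i) and (ii) see \cite{GD}, and
for (iii) see \cite{IMV}.

\begin{lemma}\label{lem:index}
Let $\cT$ be a continuous self-map of a real Banach space $\cX$ which is
compact on bounded sets. Suppose that $\ind(\cT,\cU)$ is defined.
\begin{itemize}
\item[\textup{(i)}] If $\cT$ takes values in a closed subspace $\cX_0$, then
$\ind(\cT,\cU)=\ind(\cT|_{\cX_0},\cU\cap\cX_0)$.
\item[\textup{(ii)}] Suppose that $\cT=E\circ R$, where $R:\cX\to\cX'$ is
continuous and compact on bounded sets and $E:\cX'\to\cX$ is bounded and
linear. Then $\ind(\cT,\cU)=\ind(R\circ E,E^{-1}\cU)$.
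\item[\textup{(iii)}] Let the circle act continuously on $\cX$ by linear
isometries, with fixed subspace $\cX_0$. If $\cT$ is equivariant and $\cU$ is
invariant, then $\ind(\cT,\cU)=\ind(\cT|_{\cX_0},\cU\cap\cX_0)$.
\end{itemize}
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BM}
H. Brezis and F. Merle,
Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in
two dimensions,
\emph{Comm. Partial Differential Equations} \textbf{16} (1991), 1223--1253.

\bibitem{CL03}
C.-C. Chen and C.-S. Lin,
Topological degree for a mean field equation on Riemann surfaces,
\emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1667--1727.

\bibitem{CL15}
C.-C. Chen and C.-S. Lin,
Mean field equation of Liouville type with singular data: topological degree,
\emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 887--947.

\bibitem{Cherednik}
I. V. Cherednik,
Local conservation laws for principal chiral fields $(d=1)$,
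\emph{Theoret. and Math. Phys.} \textbf{38} (1979), 120--124.

\bibitem{Donaldson}
S. K. Donaldson,
Boundary value problems for Yang--Mills fields,
\emph{J. Geom. Phys.} \textbf{8} (1992), 89--122.

\bibitem{Dunne}
G. V. Dunne,
Chern--Simons solitons, Toda theories and the chiral model,
\emph{Comm. Math. Phys.} \textbf{150} (1992), 519--535.

\bibitem{DJPT}
G. V. Dunne, R. Jackiw, S.-Y. Pi and C. A. Trugenberger,
Self-dual Chern--Simons solitons and two-dimensional nonlinear equations,
\emph{Phys. Rev. D} \textbf{43} (1991), 1332--1345.

\bibitem{FN}
H. Flaschka and A. C. Newell,
Monodromy- and spectrum-preserving deformations I,
\emph{Comm. Math. Phys.} \textbf{76} (1980), 65--116.

\bibitem{GD}
A. Granas and J. Dugundji,
\emph{Fixed Point Theory}, Springer, New York, 2003.

\bibitem{GP}
M. Grossi and A. Pistoia,
Multiple blow-up phenomena for the sinh-Poisson equation,
\emph{Arch. Ration. Mech. Anal.} \textbf{209} (2013), 287--320.

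\bibitem{Hitchin87}
N. J. Hitchin,
The self-duality equations on a Riemann surface,
\emph{Proc. London Math. Soc.} (3) \textbf{55} (1987), 59--126.

\bibitem{Hitchin90}
N. J. Hitchin,
Harmonic maps from a 2-torus to the 3-sphere,
\emph{J. Differential Geom.} \textbf{31} (1990), 627--710.

\bibitem{HWZ}
Z. Hu, H. Wang and L. Zhang,
Degree formulas for singular Toda systems of Keller--Segel type on Riemann
surfaces with boundary,
preprint (2026), arXiv:2612.00743.

\bibitem{IMV}
J. Ize, I. Massab\`o and A. Vignoli,
Degree theory for equivariant maps, the general $S^1$-action,
\emph{Mem. Amer. Math. Soc.} \textbf{100} (1992), no.~481.

\bibitem{Kostant}
B. Kostant,
Lie group representations on polynomial rings,
\emph{Amer. J. Math.} \textbf{85} (1963), 327--404.

\bibitem{KM}
J.-L. Koszul and B. Malgrange,
Sur certaines structures fibr\'ees complexes,
\emph{Arch. Math.} \textbf{9} (1958), 102--109.

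\bibitem{LLWYZa}
Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang,
The topological degree of the regular $SU(3)$ Toda system,
preprint (2026), arXiv:2611.20013.

\bibitem{LLWYZb}
Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang,
Degree counting for singular $SU(3)$ Toda systems,
preprint (2026), arXiv:2611.40595.

\bibitem{LLWY}
Y. Lee, C.-S. Lin, J. Wei and W. Yang,
Degree counting and shadow system for Toda system of rank two: one bubbling,
\emph{J. Differential Equations} \textbf{264} (2018), 4343--4401.

\bibitem{Li}
Y. Y. Li,
Harnack type inequality: the method of moving planes,
\emph{Comm. Math. Phys.} \textbf{200} (1999), 421--444.

\bibitem{LS}
Y. Y. Li and I. Shafrir,
Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two,
\emph{Indiana Univ. Math. J.} \textbf{43} (1994), 1255--1270.

\bibitem{LWYZ}
C.-S. Lin, J. Wei, W. Yang and L. Zhang,
On rank-2 Toda systems with arbitrary singularities: local mass and new
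estimates,
\emph{Anal. PDE} \textbf{11} (2018), 873--898.

\bibitem{Pohlmeyer}
K. Pohlmeyer,
Integrable Hamiltonian systems and interactions through quadratic constraints,
\emph{Comm. Math. Phys.} \textbf{46} (1976), 207--221.

\bibitem{PS}
A. Pressley and G. Segal,
\emph{Loop Groups}, Oxford University Press, Oxford, 1986.

\bibitem{QY}
H. Qian and H. Yin,
On the blow-up of harmonic maps from surfaces to homogeneous manifolds,
preprint (2026), arXiv:2604.02931.

\bibitem{SU}
J. Sacks and K. Uhlenbeck,
The existence of minimal immersions of 2-spheres,
\emph{Ann. of Math.} (2) \textbf{113} (1981), 1--24.

\bibitem{Uhlenbeck}
K. Uhlenbeck,
Harmonic maps into Lie groups: classical solutions of the chiral model,
\emph{J. Differential Geom.} \textbf{30} (1989), 1--50.

\bibitem{Valli}
G. Valli,
On the energy spectrum of harmonic 2-spheres in unitary groups,
\emph{Topology} \textbf{27} (1988), 129--136.

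\bibitem{Yin}
H. Yin,
Generalized neck analysis of harmonic maps from surfaces,
arXiv:2006.11961.

\end{thebibliography}
\end{document}
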